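# An elementary proof of uniqueness for the Monge–Ampère inverse source problem with small boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liimatainen and Lin proved that, on a smooth uniformly convex planar domain, the Dirichlet-to-Neumann map of $\det D^2u=F$ near zero boundary data determines a smooth positive source whose boundary derivatives through order two are known. The existing proofs rest on uniqueness theorems for planar anisotropic Calderón problems. We give a short proof that uses no theorem on inverse problems. The solution is analytic in the amplitude of the boundary data, so small data determine large data. For large data, one barrier and Green's formula show that the two sources have the same Fourier transform. The proof needs no boundary information on the source and extends to every dimension $n\ge2$.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded uniformly convex domain with $C^\infty$ boundary and outer unit normal $\nu$. The sources $F,\tilde F\in C^\infty(\overline\Omega)$ are positive on $\overline\Omega$. For every $\varphi\in C^\infty(\partial\Omega)$, the problem

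$$
\det D^2u=F\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega \tag{1}
$$

has exactly one convex solution in $C^2(\overline\Omega)$ (see Section 2). The Dirichlet-to-Neumann map is $\Lambda_F(\varphi)=\partial_\nu u|_{\partial\Omega}$. A function on $\overline\Omega$ used as boundary data is understood to be restricted to $\partial\Omega$.

The main theorem of Liimatainen and Lin is the following.

**Theorem A** ([LL]). *Let $n=2$ and $0<\alpha<1$. Suppose that $\partial^\beta F=\partial^\beta\tilde F$ on $\partial\Omega$ for $|\beta|\le2$. Suppose also that, for some $\delta>0$, $\Lambda_F(\varphi)=\Lambda_{\tilde F}(\varphi)$ for all smooth $\varphi$ with $\|\varphi\|_{C^{4,\alpha}(\partial\Omega)}<\delta$. Then $F=\tilde F$.*

The solution branch used in [LL] consists of convex solutions in $C^2(\overline\Omega)$, so the map defined there is a restriction of ours.

We prove a stronger statement. For a unit vector $\omega$, put
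$$q_\omega(x)=\tfrac12(\omega\cdot x)^2 .$$

**Theorem 1.** *Let $n\ge2$. Suppose that for every unit vector $\omega$ there is $\tau_\omega>0$ such that*
$$\Lambda_F(tq_\omega)=\Lambda_{\tilde F}(tq_\omega)\qquad\text{for }0<t<\tau_\omega .$$
*Then $F=\tilde F$.*

Theorem A follows at once, because $\|tq_\omega\|_{C^{4,\alpha}(\partial\Omega)}<\delta$ for small $t$.

### Previous results

*Small data.* The proof in [LL] determines boundary jets, linearizes the equation, and applies the planar uniqueness theorem of Imanuvilov, Uhlmann and Yamamoto [IUY]. It removes a remaining conformal factor by a second linearization, complex geometric optics solutions and a Carleman estimate. The closing remark of [LL] shortens this last stage, but still depends on [IUY].

The simplest earlier proof I know is due to Uhlmann and Zimmermann [UZ1, Corollary 8.1]. They write the linearized equation as a conductivity equation with coefficient $\operatorname{cof}D^2u$. They then apply the anisotropic Calderón theorem of Astala, Lassas and Päivärinta [ALP], and remove the diffeomorphism gauge by the Piola identity. Their result allows Hölder continuous sources and assumes boundary compatibility. For $n\ge3$ it requires real-analyticity hypotheses. The recent preprint [O] announces a smooth anisotropic Calderón theorem for $n\geq 3$, which is the linear input that this approach calls for.

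In each of these proofs, a deep linear inverse theorem carries the uniqueness.

*Large data.* Cârstea and Ghosh [CG] proved that the global map $\Lambda_F$ determines $F$ for all $n\ge2$. They introduced large cylindrical boundary data, which in the plane are our $tq_\omega$ with $t\to\infty$. An asymptotic expansion of the solution then gives the X-ray transform of $F$. Lin [L] treated $k$-Hessian equations with large data.

Uhlmann and Zimmermann [UZ2] replaced the expansion by an exact change of variables on the gradient image, followed by a limit, and covered nonnegative $L^1$ sources. As they point out, their theorem does not establish uniqueness from data near a fixed background.

### What is new

1. **Small data determine large data** (Lemma 2). Analytic dependence on small boundary values is familiar from semilinear problems; see, for example, [FO]. Here it holds along the whole real line. This connects the two regimes above and removes the Calderón problem from the proof.

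2. **A direct argument for large data** (Lemmas 3 and 4). We take the idea of cylindrical data from [CG], and like [UZ2] we pass to the limit in an exact identity. Our identity is just Green's formula. In the plane it needs neither an asymptotic expansion nor gradient images. No result of [CG] or [UZ2] is used.

3. **A stronger theorem.** Theorem 1 drops the boundary hypothesis on the sources, holds in all dimensions, and uses only small quadratic polynomials as boundary data. To my knowledge this statement is new.

Sections 2 and 3 contain the complete proof for $n=2$, and hence of Theorem A. Sections 4 and 5 are extensions.

## 2. Standard facts

Fix $\alpha\in(0,1)$ and let $X=\{w\in C^{2,\alpha}(\overline\Omega):w|_{\partial\Omega}=0\}$. We quote three classical results.

**(A) Existence** [CNS, Theorem 1.1]. For every $\varphi\in C^\infty(\partial\Omega)$, problem (1) has a convex solution $u\in C^\infty(\overline\Omega)$. Its Hessian is positive definite on $\overline\Omega$, since it is semidefinite and has positive determinant.

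**(B) Schauder theory** [GT, Theorem 6.14]. If $(a^{ij})$ is smooth, symmetric and positive definite on $\overline\Omega$, then $h\mapsto\sum a^{ij}\partial_i\partial_jh$ is an isomorphism from $X$ onto $C^{0,\alpha}(\overline\Omega)$.

**(C) Analytic implicit function theorem** [BT, §4.5]. Let $Y$ be a Banach space and let $P:\mathbb R\times X\to Y$ be real analytic. Suppose that $P(t_0,w_0)=0$ and that $D_wP(t_0,w_0)$ is an isomorphism. Then there is a real-analytic curve $w(t)\in X$, defined near $t_0$, with $w(t_0)=w_0$ and $P(t,w(t))=0$.

We apply these only to the forward problem. They are the tools used in [LL] to construct $\Lambda_F$, except that [LL] needs (A) only for $\varphi=0$ and uses the smooth version of (C).

Fix $\rho\in C^\infty(\overline\Omega)$ with
$$D^2\rho\ge I\ \text{ in }\Omega,\qquad\rho=0\ \text{ on }\partial\Omega .$$
A large multiple of a convex solution of (1) with $F=1$ and $\varphi=0$ will do. Put $K=\max_{\overline\Omega}(|\rho|+|\nabla\rho|)$ and $d=\operatorname{diam}\Omega$.

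We also use the simplest form of the comparison principle.

**Comparison.** *Let $u,b\in C^2(\overline\Omega)$ agree on $\partial\Omega$. If $b$ is convex and $\det D^2b>\det D^2u$ in $\Omega$, then $b\le u$.*

Otherwise $u-b$ has an interior minimum. There $D^2u\ge D^2b\ge0$, so $\det D^2u\ge\det D^2b$, a contradiction.

In particular, if $u,u'\in C^2(\overline\Omega)$ are convex solutions of (1), then $u'+\varepsilon\rho\le u$ for every $\varepsilon>0$. Hence $u'\le u$, and $u'=u$ by symmetry. This is the uniqueness asserted after (1).

## 3. The proof

Subscripts $1,2,i,j$ on functions denote partial derivatives.

### Step 1. Small data determine large data

**Lemma 2.** *For $q\in C^\infty(\overline\Omega)$ and $p\in\partial\Omega$, the function $t\mapsto\Lambda_F(tq)(p)$ is real analytic on all of $\mathbb R$.*

*Proof.* Let $u^t$ be the convex solution with boundary data $tq$. By (A), it exists for every real $t$. The map
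$$P:\mathbb R\times X\to C^{0,\alpha}(\overline\Omega),\qquad P(t,w)=\det D^2(tq+w)-F,$$
is a continuous polynomial, because $C^{0,\alpha}(\overline\Omega)$ is a Banach algebra. Hence it is analytic.

Fix $t_0\in\mathbb R$ and put $w_0=u^{t_0}-t_0q$. Then $P(t_0,w_0)=0$, and
$$D_wP(t_0,w_0)h=F\operatorname{tr}\big((D^2u^{t_0})^{-1}D^2h\big)$$
is an isomorphism by (B). So (C) gives an analytic curve $w(t)$ through $w_0$ with $P(t,w(t))=0$.

For $t$ near $t_0$, the Hessian of $tq+w(t)$ is still positive definite on $\overline\Omega$. By uniqueness, $tq+w(t)=u^t$. Thus $t\mapsto u^t\in C^{2,\alpha}(\overline\Omega)$ is analytic near every $t_0$. Now apply the bounded linear functional $u\mapsto\partial_\nu u(p)$. ∎

### Step 2. A barrier

Let $M=\max_{\overline\Omega}\max(F,\tilde F)$. For $t>0$ put
$$\varepsilon=(M/t)^{1/(n-1)} .$$
In the plane, $\varepsilon=M/t$.

**Lemma 3.** *Let $q=x_n^2/2$ and $t>0$. Let $u$ be the convex solution with boundary data $tq$ and source $F$ or $\tilde F$. Then*
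$$-K\varepsilon\le u-tq\le0\ \text{ in }\Omega,\qquad |u_i|\le K\varepsilon\ \text{ on }\partial\Omega\ \text{ for }i<n .$$

*Proof.* Put $w=u-tq$. On each chord of $\Omega$ parallel to the $x_1$-axis, $q$ is constant. So $w$ is convex on the chord and vanishes at its ends, which gives $w\le0$.

The convex function $b=tq+\varepsilon\rho$ equals $u$ on $\partial\Omega$, and
$$\det D^2b\ge\varepsilon^{n-1}(t+\varepsilon)>M\ge\det D^2u .$$
By comparison, $b\le u$. Therefore
$$\varepsilon\rho\le w\le0\quad\text{in }\Omega,$$
with equality throughout on $\partial\Omega$. This proves the first assertion.

It also gives $0\le\partial_\nu w\le\varepsilon\,\partial_\nu\rho$ on $\partial\Omega$. The tangential derivatives of $w$ vanish there, so $|\nabla w|\le K\varepsilon$ on $\partial\Omega$. Finally, $u_i=w_i$ for $i<n$. ∎

### Step 3. Green's formula

**Lemma 4.** *Suppose that $\Lambda_F(tq_\omega)=\Lambda_{\tilde F}(tq_\omega)$ for one unit vector $\omega$ and one $t>0$. Then, for all $k\in\mathbb R$,*

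$$
\Big|\int_\Omega(F-\tilde F)\,e^{-\mathrm ik\,\omega\cdot x}\,dx\Big|\le2^{n-1}d\,k^2(K\varepsilon)^n . \tag{2}
$$

*Proof for $n=2$.* Rotate the coordinates so that $\omega\cdot x=x_2$. Let $u,\tilde u$ be the convex solutions with boundary data $tq_\omega$ and sources $F,\tilde F$. Put
$$v=u-\tilde u,\qquad m=\tfrac12(u+\tilde u).$$
By hypothesis $v=\partial_\nu v=0$ on $\partial\Omega$, so $\nabla v=0$ there as well. Subtracting the two equations gives

$$
\begin{aligned}
F-\tilde F&=m_{22}v_{11}-2m_{12}v_{12}+m_{11}v_{22}\\
&=(m_{22}v)_{11}-2(m_{12}v)_{12}+(m_{11}v)_{22}.
\end{aligned}
$$

The second line is the classical double divergence form. On expanding it, all terms containing third or fourth derivatives of $m$ cancel.

Multiply by $e^{-\mathrm ikx_2}$ and integrate by parts twice. There are no boundary terms, since $v$ and $\nabla v$ vanish on $\partial\Omega$. The exponential does not depend on $x_1$, so only the last term survives:

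$$
\int_\Omega(F-\tilde F)\,e^{-\mathrm ikx_2}\,dx=-k^2\int_\Omega m_{11}\,v\,e^{-\mathrm ikx_2}\,dx . \tag{3}
$$

By Lemma 3, both $u-tq_\omega$ and $\tilde u-tq_\omega$ take values in $[-K\varepsilon,0]$. Hence $|v|\le K\varepsilon$.

By convexity, $m_{11}\ge0$. Its integral over a chord parallel to the $x_1$-axis is the difference of the values of $m_1$ at the two ends. By Lemma 3, this is at most $2K\varepsilon$. Integrating in $x_2$ gives $\int_\Omega m_{11}\,dx\le2dK\varepsilon$.

So the right side of (3) has modulus at most $2d\,k^2(K\varepsilon)^2$. ∎

### Proof of Theorem 1

Fix $\omega$. For each $p\in\partial\Omega$, the function
$$t\mapsto\Lambda_F(tq_\omega)(p)-\Lambda_{\tilde F}(tq_\omega)(p)$$
is analytic on $\mathbb R$ by Lemma 2. It vanishes on $(0,\tau_\omega)$, so it vanishes for all $t$.

Thus (2) holds for every $t>0$. Its left side does not depend on $t$, and its right side tends to zero as $t\to\infty$. Since $k$ and $\omega$ are arbitrary, the Fourier transform of $(F-\tilde F)\mathbf 1_\Omega$ vanishes identically. Hence $F=\tilde F$. ∎

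This completes the proof in the plane, and with it the proof of Theorem A. For $n\ge3$, only Lemma 4 remains to be proved.

## 4. Lemma 4 in higher dimensions

Rotate so that $\omega\cdot x=x_n$, and define $u,\tilde u,v$ as before. Again $v$ and $\nabla v$ vanish on $\partial\Omega$, and $|v|\le K\varepsilon$ in $\Omega$. Put
$$U^s=su+(1-s)\tilde u,\qquad A=\int_0^1\operatorname{cof}D^2U^s\,ds .$$
The matrix $A$ is symmetric, and its rows are divergence free by the Piola identity [E, §8.1.4]. Therefore

$$
F-\tilde F=\int_0^1\frac{d}{ds}\det D^2U^s\,ds=\sum_{i,j}A^{ij}v_{ij}=\sum_{i,j}(A^{ij}v)_{ij}.
$$

Two integrations by parts give

$$
\int_\Omega(F-\tilde F)\,e^{-\mathrm ikx_n}\,dx=-k^2\int_\Omega A^{nn}\,v\,e^{-\mathrm ikx_n}\,dx . \tag{4}
$$

Fix $s\in[0,1]$ and a nonempty slice $S=\Omega\cap\{x_n=c\}$. The entry $(\operatorname{cof}D^2U^s)^{nn}$ is the Jacobian determinant of the map
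$$T=(U^s_1,\dots,U^s_{n-1}):S\to\mathbb R^{n-1}.$$
Since $S$ is convex and $D^2U^s>0$, this determinant is positive and $T$ is injective.

For $i<n$, the function $U^s_i$ is monotone on each chord parallel to the $x_i$-axis. By Lemma 3, its modulus at both ends is at most $K\varepsilon$. Hence $T(S)\subset[-K\varepsilon,K\varepsilon]^{n-1}$, and the integral of the Jacobian over $S$ is at most $(2K\varepsilon)^{n-1}$.

Integrating in $c$ and $s$ gives
$$\int_\Omega|A^{nn}|\,dx\le d\,(2K\varepsilon)^{n-1}.$$
Together with (4) and $|v|\le K\varepsilon$, this proves (2). ∎

## 5. Other sets of measurements

The background datum need not be zero. In the plane, one explicit sequence of measurements is enough.

**Corollary 5.** *Each of the following conditions implies $F=\tilde F$.*

(a) *$\Lambda_F=\Lambda_{\tilde F}$ on some nonempty open subset of $C^\infty(\partial\Omega)$.*

(b) *$n=2$, and for infinitely many positive integers $N$ the two maps agree at*
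$$\varphi^{N}=\frac1{2N}\Big(x_1\cos\frac1N+x_2\sin\frac1N\Big)^2 .$$

*Proof.* In Lemma 2, we may replace $tq$ by any finite linear combination of functions in $C^\infty(\overline\Omega)$ whose coefficients are real analytic in $t\in\mathbb R$. The map $P$ remains analytic, and the proof is otherwise unchanged.

(a) Take $\psi$ in the open set and any $\varphi\in C^\infty(\partial\Omega)$, and extend both smoothly to $\overline\Omega$. The two maps agree at $\psi+t(\varphi-\psi)$ for small $t$, hence for $t=1$. So $\Lambda_F=\Lambda_{\tilde F}$ everywhere, and Theorem 1 applies.

(b) Put $\omega(t)=(\cos t,\sin t)$. The two maps agree at $tq_{\omega(t)}$ for a set of $t$ accumulating at $0$, hence for all $t$. Fix $\theta$ and apply Lemma 4 with $\omega=\omega(\theta)$ and $t=\theta+2\pi\ell$, where the integer $\ell$ tends to infinity. The Fourier transform of $(F-\tilde F)\mathbf 1_\Omega$ then vanishes on the line $\mathbb R\,\omega(\theta)$. Since $\theta$ is arbitrary, $F=\tilde F$. ∎
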